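\documentclass[twocolumn,floatfix,aps,prc]{revtex4}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Constraining Jet Quenching without Choosing a Flow Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The case against incoherent parton energy loss rests largely on the difference between in-plane and out-of-plane hadron suppression. This difference has been computed in a limited number of hydrodynamical backgrounds and varies by a factor of two among them. We replace this comparison by an inequality. For a smooth medium of initial aspect ratio $\Lambda$, and any transverse flow obeying three kinematic conditions, we prove $R_{out}\ge(R_{in}-\Delta)^K$ to all orders in opacity. The exponent is $K=\Lambda$ for every mechanism that sets in promptly and grows no faster than $L^2$, and it cannot be lowered. The correction $\Delta$ is explicit, and it can be dropped for Gaussian profiles in the range of interest. Transverse flow, including its covariant coupling to the parton, therefore cannot raise the anisotropy above the limit for a medium without such flow. The known scaling relation between $v_2$ and the slope of $R_{AA}$ becomes a one-sided bound, and closed-form limits follow on the onset time and on the incoherent share of the suppression. In 40--50\% Au-Au collisions at 200 AGeV, prompt energy loss of this type is limited to $v_2\le0.074$ for the Glauber eccentricity.
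\end{abstract}

\maketitle

\section{Introduction}

The suppression of high transverse momentum ($P_T$) hadrons as a function of their angle with the reaction plane is the standard test of how energy loss depends on the path length $L$. Renk \cite{Renk} combined seven models of the parton-medium interaction with four hydrodynamical evolutions. He found that mechanisms linear in $L$ fail in all four, inferred an incoherent share of at most about 10\%, and noted that the data prefer a late onset of energy loss. However, the computed anisotropy changes by about 100\% between the evolutions, and there was no analytic control over what a further evolution might give.

This weakness has remained. Arleo and Falmagne \cite{AF} obtained a path-length exponent from scaling properties of the data, using mean path lengths in a medium without transverse flow. An exponent has also been fitted to the scan from O-O to Pb-Pb, where it is entangled with the density dependence \cite{Majeed}. Recent dynamical calculations still have difficulty describing the suppression and its anisotropy by energy loss alone \cite{Bert,Schee}. Known remedies include a delayed onset \cite{Andres}, a coupling enhanced near the transition \cite{LiaoShuryak} and geometrical fluctuations \cite{NH}.

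Shuryak \cite{Shuryak} gave a geometrical limit on the anisotropy for a static absorber, but transverse flow has two competing effects. Dilution reduces the anisotropy \cite{GVWH}, while the coupling of the parton to the flow enhances it \cite{ASW}. Molnar and Sun \cite{MolnarSun} found numerically that the two largely compensate. An exact cancellation between dilution and a longer path had been noticed for $L^2$ energy loss in special isotropic geometries \cite{GVWH,Renk}. To our knowledge, no bound on the net effect in an anisotropically expanding medium has been available.

This work provides such a bound. The idea is to count the fluid elements that a parton overtakes, and to pair each one with a mirror element overtaken by a parton moving in the perpendicular direction. The comparison can then be made without solving for the flow.

Section \ref{S-Obs} defines the observables and section \ref{S-Ass} lists the assumptions. Section \ref{S-Con} derives the bounds and evaluates them for RHIC. Section \ref{S-Open} describes what they do not cover.

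\section{Experimental observables}
\label{S-Obs}

We write $R_{in}$ and $R_{out}$ for the nuclear suppression factor $R_{AA}$ along the short and the long axis of the medium. If the second harmonic dominates, then
\begin{equation}
R_{in}=R_{AA}(1+2v_2),\quad R_{out}=R_{AA}(1-2v_2).
\label{E-v2}
\end{equation}
Ref.~\cite{Renk} uses the spread $R_{in}-R_{out}$. The combination that can be bounded without knowing the strength of the interaction is
\begin{equation}
\rho=\frac{\ln R_{out}}{\ln R_{in}} .
\end{equation}
Equation~(\ref{E-v2}) is used only to translate our bounds into limits on $v_2$.

\section{Assumptions underlying the bounds}
\label{S-Ass}

\subsection{Assumptions about the medium}

\subsubsection{Initial geometry}

The medium is boost invariant. Partons are created at midrapidity at $\tau=0$ and follow straight lines at the speed of light. With entropy density $s$ and transverse velocity $\bm v$, the density $J=\tau s\gamma$ obeys
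\begin{equation}
\partial_\tau J+\nabla\cdot(J\bm v)=0 .
\end{equation}
If entropy is produced, $J$ denotes the initial entropy carried along by the fluid. We assume $|\bm v|\le v_{max}<1$.

Let $\sigma_1<\sigma_2$ be the initial widths along the short and long axes, and let $\epsilon$ be the eccentricity. The aspect ratio is
\begin{equation}
\Lambda=\frac{\sigma_2}{\sigma_1}=\sqrt{\frac{1+\epsilon}{1-\epsilon}} .
\end{equation}
The initial value of $J$ at $(\sigma_1a,\sigma_2b)$ is called $f(a,b)$, and $P$ is the probability density of hard vertices in the same scaled coordinates. We assume that $f$ and $P$ are each even in both arguments and symmetric under their exchange. This covers elliptical distributions with arbitrary radial profiles. The two have a common shape when the entropy is a function of the binary collision density, as for $f\propto\sqrt{T_AT_B}$ \cite{Trento}.

\subsubsection{Transverse flow}

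Consider the fluid element starting at $(\sigma_1a,\sigma_2b)$, and let $\sigma_1\xi(\tau;a,b)$ be its coordinate along the short axis. Its \emph{mirror element} starts at $(\sigma_1b,\sigma_2a)$. Let $\sigma_2\eta(\tau;a,b)$ be the coordinate of the mirror element along the long axis. Both $\xi$ and $\eta$ start at $a$. The corresponding time-averaged velocities are
\begin{equation}
\bar v_1=\sigma_1\frac{\xi-a}{\tau},\qquad
\bar v_2=\sigma_2\frac{\eta-a}{\tau}.
\end{equation}
We impose three conditions for all $a,b,\tau$.

\begin{itemize}
\item[(F1)] The motion is outward: $|\xi|$ and $|\eta|$ do not decrease with $\tau$.
\item[(F2)] The short axis expands at least as much as the long one in relative terms: $|\xi|\ge|\eta|$.
\item[(F3)] For some $\lambda$ with $1\le\lambda\le\Lambda$,
\[
\lambda\,[1-\bar v_2(\lambda\tau)]\le\Lambda\,[1-\bar v_1(\tau)].
\]
\end{itemize}

The bound for $L^2$ energy loss needs only $\lambda=1$, which is a weak requirement. For $a<0$ it follows from (F1) and (F2), since these give $\Lambda\bar v_1\le\bar v_2$. For $a>0$ it holds, for example, if $\bar v_2\ge\bar v_1/\Lambda$ and $\bar v_1\le\Lambda/(\Lambda+1)$. The last number exceeds $1/2$.

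\subsubsection{Scaling flows}

Suppose that both axes follow the same law when time is measured in units of their own width,
\begin{equation}
\xi=F(\tau/\sigma_1;a,b),\qquad \eta=F(\tau/\sigma_2;a,b),
\label{E-scaling}
\end{equation}
where $F$ is any outward motion. Then (F2) follows from $\sigma_1<\sigma_2$. Moreover $\bar v_2(\Lambda\tau)=\bar v_1(\tau)$, so (F3) is an equality with $\lambda=\Lambda$. We call these \emph{scaling flows}. They carry both radial and elliptic flow. The special case $F=aB(t)$ is an ellipsoidal expansion of the type studied in \cite{Csorgo}.

Ideal hydrodynamics with constant sound speed has this form at leading order in transverse gradients. There $\partial_\tau(T\bm v)=-\nabla T$ with $T\propto(f/\tau)^{c_s^2}$, which integrates to
\begin{equation}
F(t;a,b)=a-\frac{c_s^2}{1-c_s^2}\,\frac{t^2}{2}\,\partial_a\ln f(a,b).
\end{equation}
This motion is outward for any profile that decreases away from the axes. Compare also the universal early flow of \cite{Pratt}.

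\subsection{Assumptions about the parton-medium interaction}

A parton starting at $\bm r_0$ in direction $\bm n$ is suppressed by $e^{-X}$, with
\begin{equation}
X=\int_0^\infty d\tau\;w\,J\,(1-\bm n\cdot\bm v)\Big|_{\bm r_0+\tau\bm n}.
\label{E-X}
\end{equation}
The factor $J(1-\bm n\cdot\bm v)$ is $\tau$ times the entropy density with the usual flow correction \cite{BMS,Renk}. The weight $w\ge0$ may depend on time, position and direction. It contains the mechanism, the coupling and any entropy production.

The factor $R_{AA}$ is the average of $e^{-X}$ over $P$. This average may also run over an independent label $\nu$ on which $w$ depends, such as parton type or fragmentation momentum fraction. Fluctuations of the energy loss are included in this way. For a spectrum $p_T^{-n}$,
\begin{equation}
\Big(1+\frac{\Delta E}{p_T}\Big)^{-n}
=\int_0^\infty\frac{d\nu\,\nu^{n-1}e^{-\nu}}{\Gamma(n)}\,e^{-\nu\Delta E/p_T}.
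\end{equation}
Averaging this over $\Delta E$ gives a superposition of terms $e^{-X}$ in two standard cases \cite{BDMS,SW}. In the first, $\Delta E$ is a line integral (\ref{E-X}) times a random number with a fixed distribution. In the second, it is a sum of independent losses with a rate linear in the density. We leave $\nu$ implicit, and conditions on $w$ are meant for every $\nu$.

\subsection{Summary}

Table \ref{T-w} lists $w$ for common mechanisms. Linear and quadratic path-length dependence correspond to $w\propto1/\tau$ and to constant $w$.

\begin{table}[htb]
\begin{tabular}{|l|c|c|}
\hline
mechanism & rate & $w$\\
\hline
incoherent ($L$) & $s$ & $1/\tau$\\
elastic pQCD & $T^2$ & $1/(\tau T)$\\
radiative ($L^2$) & $\tau s$ & const.\\
radiative, finite energy & $g(\tau)\,s$ & $g(\tau)/\tau$\\
strong coupling ($L^3$) & $\tau^2T^4$ & $\tau T$\\
\hline
\end{tabular}
\caption{\label{T-w}Weights up to constant factors, for $s\propto T^3$. The flow correction is omitted from the rate column. The function $g$ models the crossover from quadratic to linear growth, with $g/\tau$ non-increasing.}
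\end{table}

\section{Constraining the parton-medium interaction}
\label{S-Con}

\subsection{Counting encounters}

We use scaled vertex coordinates, with $x$ along the parton direction and $y$ across it. Thus $X_{in}(x,y)$ refers to the vertex $(\sigma_1x,\sigma_2y)$ and $X_{out}(x,y)$ to the vertex $(\sigma_1y,\sigma_2x)$. Both are distributed with the same density $P(x,y)$.

All in-plane partons with a given $x$ form a front that moves at the speed of light. It overtakes each element with $a>x$ exactly once. The time and the scaled lateral position of this encounter are given by
\begin{equation}
x+\frac{\tau_{in}}{\sigma_1}=\xi(\tau_{in};a,b),\quad
y_{in}=\eta(\tau_{in};b,a).
\label{E-in}
\end{equation}
The out-of-plane front with the same $x$ overtakes the mirror element at
\begin{equation}
x+\frac{\tau_{out}}{\sigma_2}=\eta(\tau_{out};a,b),\quad
y_{out}=\xi(\tau_{out};b,a).
\label{E-out}
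\end{equation}
Let $w_{in}$ and $w_{out}$ be the weights at these two encounters.

Multiply $X_{in}$ by a function $\Phi(x,y)\ge0$ and integrate over vertices. At fixed $\tau$, change variables from the vertex to the current position $\bm r$, and use $J\,d^2r=\sigma_1\sigma_2f\,da\,db$. Along a fluid worldline the label of the passing front is $x=\xi-\tau/\sigma_1$, so that
\begin{equation}
(1-v_1)\,d\tau=-\sigma_1\,dx .
\end{equation}
The flow correction is thus exactly the Jacobian from $\tau$ to $x$. The same steps apply out of plane, where we also use $f(b,a)=f(a,b)$. We obtain
\begin{align}
\int\!\Phi X_{in}&=\sigma_1\!\int\! da\,db\,f\!\int_{-\infty}^a\!\!dx\;w_{in}\,\Phi(x,y_{in}),\nonumber\\
\int\!\Phi X_{out}&=\sigma_2\!\int\! da\,db\,f\!\int_{-\infty}^a\!\!dx\;w_{out}\,\Phi(x,y_{out}).
\label{E-count}
\end{align}

These identities hold for any flow. For constant $w$ they show that an expansion purely along the parton direction has no effect, while a lateral one spreads the matter out. Expansion along the short axis thus leaves in-plane partons unaffected and dilutes the medium for out-of-plane ones.

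\subsection{In-plane versus out-of-plane emission}

\noindent\textbf{Result 1.} \emph{Assume (F1)--(F3), and let $K\ge1$ satisfy}
\begin{equation}
\Lambda\,w_{out}\le K\,w_{in}
\label{E-K}
\end{equation}
\emph{for all paired encounters. Then, for every $\Phi\ge0$ that is a non-increasing function of $|y|$,}
\begin{equation}
\int\Phi\,X_{out}\le K\int\Phi\,X_{in}.
\label{E-R1}
\end{equation}

To prove this, rewrite Eqs.~(\ref{E-in}) and (\ref{E-out}) as
\begin{align}
\tau_{in}\,[1-\bar v_1(\tau_{in})]&=\sigma_1(a-x),\nonumber\\
\tau_{out}\,[1-\bar v_2(\tau_{out})]&=\sigma_2(a-x).
\end{align}
The function $\tau[1-\bar v_2(\tau)]$ is strictly increasing, because the fluid is slower than light. By (F3), its value at $\lambda\tau_{in}$ is at most $\Lambda\sigma_1(a-x)=\sigma_2(a-x)$. Hence
\begin{equation}
\tau_{out}\ge\lambda\tau_{in}\ge\tau_{in}.
\label{E-times}
\end{equation}
Applying first (F1) and then (F2),
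\begin{equation}
|y_{out}|\ge|\xi(\tau_{in};b,a)|\ge|\eta(\tau_{in};b,a)|=|y_{in}| .
\end{equation}
Therefore $\Phi(x,y_{out})\le\Phi(x,y_{in})$. Together with Eq.~(\ref{E-K}), this orders the two integrands in Eq.~(\ref{E-count}) point by point, which proves Eq.~(\ref{E-R1}).

The values of $K$ follow from Eq.~(\ref{E-times}). Any non-increasing $w(\tau)$ gives
\begin{equation}
K=\Lambda .
\end{equation}
This includes $L^2$ energy loss, its finite-energy form, linear energy loss and any mixture of them. More generally, let $w=\tau^{\beta-1}h$ with $h_{out}\le h_{in}$. Then
\begin{equation}
K=\Lambda\,\lambda^{\beta-1}\quad(0\le\beta\le1).
\label{E-Kbeta}
\end{equation}
In scaling flows $\tau_{out}=\Lambda\tau_{in}$ exactly, and $K=\Lambda^\beta$ for every $\beta\ge0$. Elastic pQCD loss is covered by any $\beta$ with $T_{in}/T_{out}\le(\tau_{out}/\tau_{in})^\beta$. Pure Bjorken cooling gives $\beta=1/3$.

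A freeze-out cut, or any other factor increasing with $T$, can be included in $h$ if $T_{out}\le T_{in}$. This condition holds for $F=aB(t)$ with increasing convex $B$. With $t=\tau_{in}/\sigma_1$, the area of the element has grown by $B(t)B(t/\Lambda)$ at the in-plane encounter and by $B(t)B(\Lambda t)$ at the out-of-plane one. The velocity along the parton is $aB'(t)$ in both cases, and the lateral speed is no smaller in the second. Since $s=J/(\tau\gamma)$, we get $s_{out}\le s_{in}/\Lambda$. For these flows the strong-coupling weight in Table \ref{T-w} has $K=\Lambda^{5/3}$.

Result 1 also holds for free streaming with any isotropic velocity distribution, provided $w=w(\tau)$ and $f$ decreases with $|b|$. Pair particles whose velocities have the same components $v_\parallel,v_\perp$ along and across the parton direction. Then $\tau_{out}=\Lambda\tau_{in}$, $y_{in}=b+v_\perp t/\Lambda$ and $y_{out}=b+v_\perp\Lambda t$, with $t=\tau_{in}/\sigma_1$ independent of $b$. The integral $\int db\,f(a,b)\Phi(x,b+d)$ is a convolution of two even unimodal functions and so does not increase with $|d|$ \cite{Anderson}. Equation~(\ref{E-R1}) follows.

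Condition (F2) cannot simply be omitted. If the medium expanded only along its \emph{long} axis, then for constant $w$ it would leave $X_{out}$ unchanged and dilute $X_{in}$, violating Eq.~(\ref{E-R1}) with $K=\Lambda$.

\subsection{All orders in opacity}

For a centrally peaked $P$, the choice $\Phi=P$ in Result 1 bounds the ratio of the mean losses. The suppression factor needs more, since it is nonlinear in $X$. Let $Q=Pe^{-X_{in}}$ be the vertex density of surviving in-plane partons, and define
\begin{equation}
Q_-(x,y)=\inf_{|y'|\le|y|}Q(x,y'),\quad
\Delta=\int(Q-Q_-).
\end{equation}
The quantity $\Delta$ measures the excess of survivors emitted tangentially from the flanks of the medium. It vanishes if $Q$ decreases with $|y|$.

\medskip
\noindent\textbf{Result 2.} \emph{If Eq.~(\ref{E-R1}) holds, then at any opacity}
\begin{equation}
R_{out}\ge(R_{in}-\Delta)^K .
\label{E-R2}
\end{equation}

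The proof uses the Gibbs variational principle. Put $Z=\int Q_-=R_{in}-\Delta$, which we may take to be positive. Define the probability density $\mu=Q_-/Z$ and its relative entropy $D=\int\mu\ln(\mu/P)\ge0$. Jensen's inequality gives
\begin{equation}
-\ln R_{out}\le D+\langle X_{out}\rangle_\mu .
\label{E-Gibbs}
\end{equation}
From $Q_-\le Pe^{-X_{in}}$ we have
\begin{equation}
D+\langle X_{in}\rangle_\mu\le-\ln Z .
\label{E-Z}
\end{equation}
By construction $\mu$ does not increase with $|y|$, so Eq.~(\ref{E-R1}) gives $\langle X_{out}\rangle_\mu\le K\langle X_{in}\rangle_\mu$. Using $D\le KD$ in Eq.~(\ref{E-Gibbs}) and then Eq.~(\ref{E-Z}), we find $-\ln R_{out}\le-K\ln Z$, as claimed.

The exponent is optimal. Without transverse flow and for $w\propto\tau^{\beta-1}$ with $\beta>0$, Eq.~(\ref{E-count}) gives $X_{out}=\Lambda^\beta X_{in}$. Then $\rho\to\Lambda^\beta$ as the coupling goes to zero.

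\subsection{Removing the correction for Gaussian profiles}

Take $f\propto e^{-(a^2+b^2)/2}$ and $P\propto f^2$, and write $u=e^{-y^2/2}$. Suppose that $X_{in}$ is laterally peaked but no narrower than the initial medium:
\begin{itemize}
\item[(G)] As $|y|$ grows, $X_{in}$ does not increase and $X_{in}/u$ does not decrease.
\end{itemize}
For $w=w(\tau)$ this holds without transverse flow, and it is preserved by any lateral dilation of the medium.

\medskip
\noindent\textbf{Result 3.} \emph{Under Eq.~(\ref{E-R1}) and (G), $\Delta<0.027$ at any opacity. Moreover}
\begin{equation}
R_{out}\ge R_{in}^{\,K}
\label{E-R3}
\end{equation}
\emph{whenever $R_{in}>0.216$ and}
\begin{equation}
1-K\Big(1-\frac{0.216}{R_{in}}\Big)\le\Big(\frac{0.189}{R_{in}}\Big)^K .
\label{E-crit}
\end{equation}
\emph{This is satisfied, in particular, for all $R_{in}\ge1/2$ and $K\ge5/4$.}

Since $\Phi$ is arbitrary in $x$, Result 2 holds separately at each fixed $x$ and $\nu$. Consider one such slice and drop the subscript of $X_{in}$. Then $Q=\pi^{-1/2}u^2e^{-X}$, and the in-plane survival probability is $r=\int Q\,dy$. For $|y'|\le|y|$ set $k=u(y')/u(y)$, so that $1\le k\le1/u$. Condition (G) gives $X(y')\le kX(y)$.

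If $X(0)\le2$, then
\[
X(y')-X(y)\le2(1-1/k)\le2\ln k .
\]
Thus $Q(y')\ge Q(y)$, and the slice has no correction.

If $X(0)>2$, then $X\ge2u$. Expanding $e^{-2u}$ and integrating term by term,
\begin{equation}
r\le\sum_{j=0}^\infty\frac{(-2)^j}{j!\sqrt{1+j/2}}=0.2151\ldots<0.216 .
\end{equation}
For the correction, use $\sqrt\pi\,Q(y')\ge u^2k^2e^{-kX(y)}$. The logarithm of the right side is concave in $k$, so its minimum lies at $k=1$ or $k=1/u$. Consequently
\begin{align}
\sqrt\pi\,(Q-Q_-)&\le\max_{X\ge0}\big(u^2e^{-X}-e^{-X/u}\big)\nonumber\\
&=u(1-u)\,u^{(1+2u)/(1-u)} .
\end{align}
The logarithmic mean obeys $(1-u)/\ln(1/u)\le(1+4\sqrt u+u)/6$ \cite{Carlson}. This gives
\begin{equation}
\frac{1+2u}{1-u}\ln\frac1u\ge\frac{6(1+2u)}{1+4\sqrt u+u}>2.74 .
\end{equation}
The last step holds because the quadratic $9.26\,u-10.96\sqrt u+3.26$ in $\sqrt u$ has no real root. As $\int u(1-u)\,dy=\sqrt\pi(\sqrt2-1)$, the correction of the slice is below $(\sqrt2-1)e^{-2.74}<0.027$. Averaging over slices proves the first claim.

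Now let $\ell(r)$ be the tangent to $r^K$ at $r=R_{in}$. A slice of the first kind has out-of-plane survival probability at least $r^K\ge\ell(r)$. A slice of the second kind has $r<0.216$ and out-of-plane survival probability at least $(r-0.027)_+^K$. For $r\le0.216$ the slope of $\ell$ exceeds that of this last function. It therefore lies above $\ell$ throughout the range if $\ell(0.216)\le0.189^K$, which is Eq.~(\ref{E-crit}). Averaging the linear bound over slices gives $R_{out}\ge\ell(R_{in})=R_{in}^K$.

Finally, $\ell(0.216)$ decreases with $R_{in}$, so it suffices to check the stated example at $R_{in}=1/2$. There Eq.~(\ref{E-crit}) reads $0.378^K-1+0.568K\ge0$. The left side is convex, vanishes at $K=0$ and is positive at $K=5/4$. It is therefore positive for all larger $K$.

\subsection{$P_T$ dependence}

Suppose $X\propto1/P_T$, as for an energy-independent loss and a power-law spectrum. Then $KX_{in}(P_T)=X_{in}(P_T/K)$. Applying Result 2 with exponent one to this function and $X_{out}(P_T)$ gives
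\begin{equation}
R_{out}(P_T)\ge R_{in}(P_T/K)-\Delta(P_T/K).
\end{equation}
Set $\Lambda=(1+e_L)/(1-e_L)$ and $K=\Lambda^\beta$. For $\Delta=0$, to first order in $e_L$,
\begin{equation}
\frac{v_2}{e_L}\le\frac\beta2\,\frac{d\ln R_{AA}}{d\ln P_T}.
\end{equation}
The corresponding equality is the relation of Ref.~\cite{AF}. It is the extreme case, reached without transverse flow. In an expanding medium, an exponent read off from that relation is a lower limit.

\subsection{Onset time and incoherent share}

A delayed onset makes $w$ increase with time and raises $K$. Let
\begin{equation}
w=\theta(\tau-\tau_0)\,\tau^{\beta-1}h,\quad 0\le\beta\le1,\quad h_{out}\le h_{in}.
\end{equation}
Assume that $\tau_{in}\le\tau_0/\Lambda$ implies $\tau_{out}\le\tau_0$. This is exact for scaling flows, and also when transverse motion starts only at $\tau_0$. Then
\[
w_{out}\le\lambda^{\beta-1}\,\theta(\tau_{in}-\tau_0/\Lambda)\,\tau_{in}^{\beta-1}h_{in}.
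\]
Let $m(\tau)$ be the average of $hJ(1-v_1)$ along in-plane paths, with vertices distributed by $\mu$. The proof of Result 1 now gives
\begin{align}
\langle X_{out}\rangle_\mu&\le\Lambda\lambda^{\beta-1}\int_{\tau_0/\Lambda}^\infty d\tau\,\tau^{\beta-1}m,\nonumber\\
\langle X_{in}\rangle_\mu&=\int_{\tau_0}^\infty d\tau\,\tau^{\beta-1}m .
\end{align}
Let $m_0$ be the maximum of $m$ on $[\tau_0/\Lambda,\tau_0]$. Define an effective exposure time $\tau_e$ by
\[
\langle X_{in}\rangle_\mu=m_0\int_{\tau_0}^{\tau_e}d\tau\,\tau^{\beta-1}.
\]
The proof of Result 2 uses only the ratio of the two $\mu$-averages. Hence Eq.~(\ref{E-R2}) holds, for $\beta=1$ and $\beta=0$ respectively, with
\begin{align}
K_{rad}&=\frac{\Lambda\tau_e-\tau_0}{\tau_e-\tau_0},\label{E-Krad}\\
K_{inc}&=\frac\Lambda\lambda\Big[1+\frac{\ln\Lambda}{\ln(\tau_e/\tau_0)}\Big].\label{E-Kinc}
\end{align}
The medium evolution enters only through $\lambda$ and $\tau_e$. For $\Delta=0$ and $\rho>1$, a measured value of $\rho$ requires
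\begin{align}
\frac{\tau_0}{\tau_e}&\ge\frac{\rho-\Lambda}{\rho-1}&&(L^2),\nonumber\\
\frac{\tau_0}{\tau_e}&\ge\Lambda^{-1/(\rho-1)}&&(L,\ \lambda=\Lambda).
\label{E-onset}
\end{align}

If both mechanisms act, let $\chi$ be the incoherent share of $\langle X_{in}\rangle_\mu$. The averages add, so Eq.~(\ref{E-R2}) holds with $K=\chi K_{inc}+(1-\chi)K_{rad}$. For $K_{rad}>K_{inc}$ this gives
\begin{equation}
\chi\le\frac{K_{rad}-\rho}{K_{rad}-K_{inc}} .
\label{E-chi}
\end{equation}
This is the analytic counterpart of the 10\% estimate in \cite{Renk}. Note that $\chi$ is a share of the suppression exponent of surviving partons, not of the mean energy loss. If $\Delta\ne0$, replace $R_{in}$ by $R_{in}-\Delta$ in $\rho$.

\subsection{Reaction plane dependence at RHIC}

For $\Delta=0$, Eqs.~(\ref{E-v2}) and (\ref{E-R2}) give
\begin{equation}
v_2\le\frac{z-R_{AA}}{2R_{AA}},\qquad z+z^K=2R_{AA}.
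\label{E-ceiling}
\end{equation}
Table \ref{T-v2} evaluates this for 200 AGeV Au-Au collisions. The eccentricities are the Glauber values in Table I of \cite{PHENIX13}. The values of $R_{AA}$ refer to $P_T=8$ GeV. They follow from the power-law fits in Table III of that paper, with $T_{AA}=N_{coll}/(42\ {\rm mb})$.

For orientation, a Gaussian medium without transverse flow has $m\propto e^{-\tau^2/3\sigma_1^2}$ at small opacity. For $\tau_0\ll\sigma_1$ this gives $\tau_e\approx1.3\sigma_1$ ($\beta=0$) and $1.5\sigma_1$ ($\beta=1$), or 2--3 fm. Flow and surface bias change $\tau_e$, so we keep $\tau_0/\tau_e$ as the parameter.

\begin{table}[htb]
\begin{tabular}{|c|ccc|cc|cc|}
\hline
 & & & & \multicolumn{2}{c|}{$L$} & \multicolumn{2}{c|}{$L^2$}\\
class & $\epsilon$ & $\Lambda$ & $R_{AA}$ & 0.1 & 0.3 & 0 & 0.3\\
\hline
30--40\% & 0.358 & 1.45 & 0.41 & 0.034 & 0.060 & 0.083 & 0.110\\
40--50\% & 0.425 & 1.57 & 0.52 & 0.029 & 0.052 & 0.074 & 0.097\\
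50--60\% & 0.495 & 1.72 & 0.66 & 0.022 & 0.038 & 0.056 & 0.072\\
\hline
\end{tabular}
\caption{\label{T-v2}Upper limits on $v_2$ for $\Delta=0$. The last four columns are labelled by $\tau_0/\tau_e$, and those for $L$ use $\lambda=\Lambda$. The column labelled 0 applies to every non-increasing $w(\tau)$. Its entries satisfy Eq.~(\ref{E-crit}), so under (G) they need no assumption on $\Delta$.}
\end{table}

PHENIX finds $v_2$ of roughly 0.1 for mid-central collisions at 6--9 GeV \cite{PHENIX10}. We use this as a representative value and do not attempt a fit. In the 40--50\% class, $v_2=0.10$ gives $\rho=1.86$, compared with $\Lambda=1.57$. Equation~(\ref{E-onset}) then requires $\tau_0/\tau_e\ge0.33$ for $L^2$ loss and $\tau_0/\tau_e\ge0.59$ for incoherent loss. If $\tau_0/\tau_e=0.3$ for both components, Eq.~(\ref{E-chi}) gives $\chi\le0.17$ at $v_2=0.09$ and leaves no room for any mixture above $v_2=0.097$.

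The two conclusions differ in strength. In the same class, raising $\epsilon$ by 30\% moves the limit for prompt $L^2$ loss to 0.100, and lowering $R_{AA}$ by 15\% moves it to 0.092. That mechanism is thus in tension with the data, but these inputs alone do not exclude it. Both changes together move the incoherent limit at $\tau_0/\tau_e=0.3$ only to 0.085.

\section{Open issues}
\label{S-Open}

\subsection{Numerical hydrodynamics}

Conditions (F1)--(F3) have been established here for scaling flows, and free streaming has been treated separately. We have not proved that every solution of viscous hydrodynamics obeys them, and we have not tested them on numerical solutions. They concern only the fluid worldlines, so one bulk calculation would test them for all interaction models at once. Condition (G) can fail near a sharp freeze-out edge, in which case $\Delta$ must be kept.

\subsection{Fluctuating initial states}

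The bounds apply to each smooth event with its own axes and aspect ratio. They do not cover hot spots that break the mirror symmetry. The results of \cite{NH} are therefore outside their scope.

\subsection{Weights that grow with time}

Viscous entropy production increases $w$ along a worldline. So does a ratio $\hat q/s$ that rises as the medium cools \cite{LiaoShuryak}. Result 1 still applies, with the larger $K$ given by Eq.~(\ref{E-K}). Coalescence \cite{Schee} is not of the form (\ref{E-X}) and is not constrained.

\section{Conclusions}

\begin{itemize}
\item The comparison of individual hydrodynamical models in \cite{Renk} is replaced by the inequality $R_{out}\ge(R_{in}-\Delta)^K$. It holds at all opacities and for every flow obeying (F1)--(F3), and its exponent is optimal.

\item For prompt energy loss growing no faster than $L^2$, the exponent is the initial aspect ratio. The covariant coupling to the flow cancels the expansion along the parton direction, and the remaining lateral expansion works against the anisotropy.

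\item Within these assumptions and for $\Delta=0$, a measurement with $\rho>\Lambda$ shows that the loss per unit of overtaken entropy is larger for some of the later, out-of-plane encounters. A late onset and viscous entropy production, which were favoured empirically in \cite{Renk}, are two ways of achieving this.

\item Incoherent loss with an early onset stays well below the RHIC anisotropy throughout the class of scaling flows. Its admixture to radiative loss is bounded by Eq.~(\ref{E-chi}).
\end{itemize}

\end{document}
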